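# A Short Proof That the Conditional Integrated Likelihood Test Is Invariant and a Limit of Optimal Tests

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper gives an elementary proof of the main theorem of Moreira, Sharifvaghefi, and Ridder (2017) on instrumental variables (IV) regression with heteroskedastic and autocorrelated (HAC) errors. The theorem states that the conditional integrated likelihood (CIL) test is invariant and is a limit of weighted-average power (WAP) tests. In the coordinates of the reverse regression, the weight behind the CIL test is Lebesgue measure and the model symmetries are affine maps. Invariance then follows from a linear substitution, and the limit follows from monotone convergence. The same argument shows that the approximating WAP tests can themselves be chosen invariant.

## 1 Introduction

When instruments are weak, the usual tests for the coefficient of an endogenous regressor can reject a true null far too often; see Dufour (1997) and Staiger and Stock (1997). Moreira (2003) restores correct size by comparing a statistic with its null quantile conditional on a sufficient statistic. This leaves the choice of statistic open, and in the over-identified model the choice matters for power.

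Andrews, Moreira, and Stock (2006) use invariance to guide this choice when errors are homoskedastic. Moreira and Moreira (2019) derive WAP tests for HAC errors, and find that poorly chosen weights lead to one-sided behavior. Moreira, Sharifvaghefi, and Ridder (2017), henceforth MSR, recover symmetries in the HAC model by letting the known variance transform along with the data. These symmetries lead them to the CIL test. Their main result, Theorem 3, is that this test is invariant and is the limit of a sequence of WAP tests. Schlemper and Moreira (2026) study how to compute the associated confidence sets.

MSR reach the theorem in stages. They give the data and the variance a joint density, with respect to the product of Lebesgue and counting measures, and find its multiplier under the group. They show that their weight is relatively invariant under a linear-fractional action on the parameters (their Lemma 1). They carry invariance over to conditional quantiles by an argument that they attribute to bounded completeness (their Proposition 3, which assumes a continuously distributed statistic). We know of no other proof. The details are in an online appendix that was not available to us, so our comparison is with the route laid out in their Section 6.

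Our proof rests on three observations.

1. After the change of parameters $\nu=\Delta\mu$ and $\tau=1/\Delta$, the MSR weight $|\Delta|^{k-2}d\mu\,d\Delta$ is just $d\nu\,d\tau$, and the group acts by affine maps. No linear-fractional Jacobian or joint density is needed.
2. The symmetries only rotate the pivotal statistic and the conditioning statistic, because an orthogonal block-triangular matrix is block diagonal. This handles the critical values without completeness.
3. A single integral, indexed by a scalar, gives the CIL statistic, the approximating WAP statistics, and the normalizing constants of their weights. It is monotone in that scalar, so passing to the limit requires no estimates.

Several ingredients are borrowed. The group, the weight, the statistic, and the idea of matching the multipliers of a statistic and its quantile are due to MSR; see Eaton (1989) for the general theory. Normal weights whose scale grows without bound appear in Moreira and Moreira (2019) and Andrews and Mikusheva (2022). Ours have the form of the $g$-prior of Zellner (1986). Reversing the normalization of a structural equation is classical, as is the convexity of mixed likelihood ratios in exponential families (Matthes and Truax, 1967).

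Section 2 sets up the model and the conditional tests. Section 3 describes the symmetries and the CIL test. Section 4 states the theorem, and Section 5 concludes. The appendix contains complete proofs, which use no result of MSR.

## 2 The IV Model and Statistics

### 2.1 The HAC-IV Model

After removing exogenous controls, the model is $y_1=y_2\beta+u$ and $y_2=Z\gamma+v_2$, where $Z$ holds $k\ge 2$ nonrandom instruments and has full column rank. We test $\beta=\beta_0$ against $\beta\neq\beta_0$ at level $\alpha\in(0,1)$. Let $\Delta=\beta-\beta_0$, $a_\Delta=(\Delta,1)'$, and $\mu=(Z'Z)^{1/2}\gamma$. Stack

$$x_1=(Z'Z)^{-1/2}Z'(y_1-\beta_0y_2)\quad\text{and}\quad x_2=(Z'Z)^{-1/2}Z'y_2$$

into $x\in\mathbb R^{2k}$. As in MSR, we assume

$$x\sim N(m,\Sigma),\qquad m=a_\Delta\otimes\mu=\begin{pmatrix}\Delta\mu\\ \mu\end{pmatrix}.\tag{1}$$

Here $\Sigma$ is an arbitrary known positive definite matrix with $k\times k$ blocks $\Sigma_{ij}$. MSR write $vec(R_0)$ for $x$ and $\Sigma_0$ for $\Sigma$.

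### 2.2 Similar Tests

The pivotal and conditioning statistics are

$$S=\Sigma_{11}^{-1/2}x_1,\qquad T=\left(\Sigma_{22}-\Sigma_{21}\Sigma_{11}^{-1}\Sigma_{12}\right)^{-1/2}\left(x_2-\Sigma_{21}\Sigma_{11}^{-1}x_1\right).$$

They coincide with those of MSR by the partitioned inverse formula. Directly from the definition,

$$\begin{pmatrix}S\\T\end{pmatrix}=A_\Sigma x,\quad\text{where }A_\Sigma\text{ is block lower triangular and }A_\Sigma\Sigma A_\Sigma'=I_{2k}.\tag{2}$$

Thus $S$ and $T$ are independent, and $S\sim N(0,I_k)$ under the null. We write a statistic as $\psi(x,\Sigma)$ or as $\psi(s,t,\Sigma)$, whichever is convenient.

Let $\xi\sim N(0,I_k)$. The *conditional test* based on $\psi$ rejects when $\psi(S,T,\Sigma)>\kappa(T,\Sigma)$, where

$$\kappa(t,\Sigma)=\min\{y:\ P(\psi(\xi,t,\Sigma)\le y)\ge 1-\alpha\}.\tag{3}$$

If $\psi(\xi,t,\Sigma)$ has no atoms for any $t$, the test is *similar*: its null rejection probability is $\alpha$ for every $\mu$. Multiplying $\psi$ by a positive function of $(t,\Sigma)$ does not change the test.

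Given the known $\Sigma$, let $w$ be a probability measure on $(\Delta,\mu)$. Let $f_w$ be the $w$-mixture of the densities in (1), and let $f_S$ be the $N(0,I_k)$ density. The *WAP test* for $w$, as defined by MSR, is the conditional test based on $f_w(x)/f_S(S)$. Since $x'\Sigma^{-1}x=S'S+T'T$,

$$\frac{f_w(x)}{f_S(S)}=(2\pi)^{-k/2}|\Sigma|^{-1/2}e^{-T'T/2}\int\exp\left\{m'\Sigma^{-1}x-\tfrac12\,m'\Sigma^{-1}m\right\}dw.\tag{4}$$

## 3 Invariance and the CIL Test

### 3.1 Model-Preserving Transformations

Let $g_1$ be an invertible $k\times k$ matrix, and let $g_2$ be an invertible lower-triangular $2\times2$ matrix with entries $g_{11},g_{21},g_{22}$. The MSR group sends $(x,\Sigma)$ to $(Gx,G\Sigma G')$, where

$$G=g_2\otimes g_1=\begin{pmatrix}g_{11}g_1&0\\ g_{21}g_1&g_{22}g_1\end{pmatrix}.\tag{5}$$

A test $\phi$ is *invariant* if $\phi(Gx,G\Sigma G')=\phi(x,\Sigma)$ for all $x$, $\Sigma$, and $G$.

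### 3.2 The CIL Test

Let $H_\Delta=(a_\Delta\otimes I_k)'\Sigma^{-1}(a_\Delta\otimes I_k)$. Let $q_\Delta$ be the squared length of the projection of $\Sigma^{-1/2}x$ on the columns of $\Sigma^{-1/2}(a_\Delta\otimes I_k)$. The CIL test is the conditional test based on

$$IL=\int_{-\infty}^{\infty}e^{(q_\Delta-T'T)/2}\,|H_\Delta|^{-1/2}\,|\Delta|^{k-2}\,d\Delta.\tag{6}$$

This is the definition in Section 3.2 of MSR. The display in their Theorem 3 has a minus sign in front of the exponent, a misprint for the sign used in that definition.

The whole argument concerns one family of integrals. For $c>0$ and $m=a_\Delta\otimes\mu$, define

$$L_c(x,\Sigma)=\iint\exp\left\{m'\Sigma^{-1}x-\tfrac c2\,m'\Sigma^{-1}m\right\}|\Delta|^{k-2}\,d\mu\,d\Delta.\tag{7}$$

**Lemma 1.** *For every $c>0$ and every $\Sigma$:*

*(i) $L_c$ is positive and finite, and*

$$L_c(x,\Sigma)=(2\pi/c)^{k/2}\int e^{q_\Delta/(2c)}\,|H_\Delta|^{-1/2}\,|\Delta|^{k-2}\,d\Delta;$$

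*(ii) $L_c(\xi,t,\Sigma)$ has no atoms, whatever the value of $t$.*

**Comment:** By (i), $IL=(2\pi)^{-k/2}e^{-T'T/2}L_1$. Hence the CIL test is the conditional test based on $L_1$.

## 4 Invariant Tests

### 4.1 Optimal Tests

For $n=1,2,\ldots$, consider the weights

$$dw_n=\frac{\exp\{-m'\Sigma^{-1}m/(2n)\}\,|\Delta|^{k-2}\,d\mu\,d\Delta}{L_{1/n}(0,\Sigma)}.\tag{8}$$

By Lemma 1(i), each $w_n$ is a probability measure. Substituting (8) into (4) shows that the WAP test for $w_n$ is the conditional test based on $L_{1+1/n}$. We denote it by $\phi_n$.

The next statement is a case of the optimality result of Moreira and Moreira (2019). The main theorem does not use it. We include a proof to confirm that the tests $\phi_n$ are optimal, as their name suggests.

**Proposition 1.** *The test $\phi_n$ maximizes $w_n$-weighted average power among similar tests of level $\alpha$.*

### 4.2 An Invariant Limit of WAP Tests

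**Lemma 2.** *Fix $\Sigma$, and fix $G$ as in (5).*

*(i) For all $c>0$ and all $x$, $L_c(Gx,G\Sigma G')=\chi\,L_c(x,\Sigma)$, where $\chi=|\det g_1|\,|g_{11}|^{k-1}|g_{22}|$.*

*(ii) The transformation sends $(S,T)$ to $(O_1S,O_2T)$, where $O_1$ and $O_2$ are orthogonal matrices that do not depend on $x$.*

**Comment:** Under the normalization $g_{22}=1$ adopted by MSR, $\chi$ is the multiplier in their Lemma 1. We need no normalization.

**Theorem 1.** *Let $k\ge2$, and let $\phi$ be the CIL test.*

*(i) The test $\phi$ and every WAP test $\phi_n$ are invariant and similar at level $\alpha$.*

*(ii) For every $\Sigma$, $\phi_n(x,\Sigma)\to\phi(x,\Sigma)$ at each $x$ where $IL$ differs from its critical value. The remaining $x$ form a Lebesgue null set. The power functions converge uniformly on bounded sets of $(\Delta,\mu)$.*

**Comments: 1.** The assertions about $\phi$ give Theorem 3 of MSR, for the full group and every positive definite variance. Their statement does not specify a mode of convergence, and does not assert that the approximating tests are invariant.

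**2.** Under $w_n$, the distribution of $\mu$ given $\Delta$ is $N(0,nH_\Delta^{-1})$. The density of $\Delta$ is proportional to $|H_\Delta|^{-1/2}|\Delta|^{k-2}$ for every $n$. By Lemma 1(i), each $\phi_n$ requires only a one-dimensional integral.

**3.** The proof of (ii) uses only that the approximating statistics increase to $L_1$. If weights free of $\Sigma$ are preferred, one can restrict $|\Delta|^{k-2}d\mu\,d\Delta$ to $\{|\Delta|\le n,\ \|\mu\|\le n\}$ and normalize. Part (ii) holds for the resulting WAP tests as well, although they need not be invariant.

## 5 Conclusion

The CIL test averages the likelihood against a flat weight, once the model is written as a reverse regression. The exponent $k-2$ is a Jacobian: $k$ comes from rescaling $\mu$, and $-2$ from inverting $\Delta$. Damping this weight by a Gaussian factor in the noncentrality $m'\Sigma^{-1}m$ makes it proper and keeps the test invariant. Removing the damping gives back the CIL test. Admissibility, which MSR reserve for separate work, is not addressed here.

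## Appendix: Proofs

**Proof of Lemma 1.** (i) Put $b=(a_\Delta\otimes I_k)'\Sigma^{-1}x$, so that $q_\Delta=b'H_\Delta^{-1}b$. The exponent in (7) is $\mu'b-\frac c2\mu'H_\Delta\mu$, and the Gaussian integral over $\mu$ gives the stated formula.

We have $q_\Delta\le x'\Sigma^{-1}x$ and $H_\Delta\succeq\lambda(1+\Delta^2)I_k$, where $\lambda>0$ is the smallest eigenvalue of $\Sigma^{-1}$. The remaining integrand is therefore positive almost everywhere and at most a constant times

$$|\Delta|^{k-2}(1+\Delta^2)^{-k/2}\le(1+\Delta^2)^{-1},$$

which is integrable.

(ii) By (2), $m'\Sigma^{-1}x=(A_\Sigma m)'(A_\Sigma x)$. Fix $t$ and all entries of $s$ except the first, $s_1$. The integrand in (7) is then a multiple of $e^{\theta s_1}$, where $\theta$ is the first entry of $\Delta\Sigma_{11}^{-1/2}\mu$. For almost every $(\Delta,\mu)$, the multiple is positive and $\theta\ne0$. Hence $L_c$ is strictly convex in $s_1$ and takes each value at most twice. By Fubini's theorem, its level sets in $s$ are null. ∎

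**Proof of Lemma 2.** (i) For $\Delta\ne0$, put $\nu=\Delta\mu$ and $\tau=1/\Delta$. Then $d\nu=|\Delta|^kd\mu$ at fixed $\Delta$, and $d\tau=\Delta^{-2}d\Delta$. So (7) is an integral over $\mathbb R^{k+1}$, with

$$m=\begin{pmatrix}\nu\\ \tau\nu\end{pmatrix}\qquad\text{and}\qquad|\Delta|^{k-2}\,d\mu\,d\Delta=d\nu\,d\tau.$$

By (5), $Gm$ has the same form as $m$, with coordinates

$$\tilde\nu=g_{11}g_1\nu,\qquad\tilde\tau=\frac{g_{21}+g_{22}\tau}{g_{11}}.$$

This is an affine bijection of $\mathbb R^{k+1}$ with absolute Jacobian $\chi$. The exponent in (7) takes the same value at $(Gm,Gx,G\Sigma G')$ as at $(m,x,\Sigma)$. Substituting $(\tilde\nu,\tilde\tau)$ in the integral for $L_c(Gx,G\Sigma G')$ proves the claim.

(ii) The new pair of statistics is $A_{G\Sigma G'}Gx=OA_\Sigma x$, where $O=A_{G\Sigma G'}\,G\,A_\Sigma^{-1}$. By (2),

$$OO'=A_{G\Sigma G'}\,G\Sigma G'\,A_{G\Sigma G'}'=I_{2k}.$$

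The three factors of $O$ are block lower triangular, so $O$ and $O'=O^{-1}$ are both block lower triangular. Thus $O$ is block diagonal, with orthogonal blocks $O_1$ and $O_2$. ∎

**Proof of Theorem 1.** Let $\kappa_c$ be the quantile (3) of $L_c$. The tests $\phi$ and $\phi_n$ are the conditional tests based on $L_c$ for $c=1$ and $c=1+1/n$, respectively.

(i) Similarity follows from Lemma 1(ii). By Lemma 2,

$$L_c(O_1s,O_2t,G\Sigma G')=\chi\,L_c(s,t,\Sigma)\quad\text{for all }s,t.$$

Since $O_1\xi$ has the same distribution as $\xi$, it follows that $\kappa_c(O_2t,G\Sigma G')=\chi\,\kappa_c(t,\Sigma)$. The statistic and its critical value are multiplied by the same positive constant, so the decision does not change.

(ii) Fix $\Sigma$ and $t$, and drop them from the notation. By monotone convergence in (7), $L_{1+1/n}(s)\uparrow L_1(s)$ for every $s$. The quantiles $\kappa_{1+1/n}$ therefore increase to some $\kappa^*\le\kappa_1$. The events $\{L_{1+1/n}(\xi)\le\kappa^*\}$ have probability at least $1-\alpha$ and decrease to $\{L_1(\xi)\le\kappa^*\}$. By (3), $\kappa_1\le\kappa^*$. Hence

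$$L_{1+1/n}(s)-\kappa_{1+1/n}\ \longrightarrow\ L_1(s)-\kappa_1\quad\text{for every }s,$$

and $\phi_n\to\phi$ wherever the right side is nonzero. By Lemma 1(ii), the exceptional $s$ form a null set for each $t$. By Fubini's theorem, so do the exceptional $x$.

Finally, let $E_m$ denote expectation under $N(m,\Sigma)$. The likelihood ratio of $N(m,\Sigma)$ to $N(0,\Sigma)$ has second moment $e^{m'\Sigma^{-1}m}$ under $E_0$. The Cauchy–Schwarz inequality gives

$$|E_m\phi_n-E_m\phi|\le e^{m'\Sigma^{-1}m/2}\left(E_0|\phi_n-\phi|\right)^{1/2}.$$

The last factor tends to zero by bounded convergence. ∎

**Proof of Proposition 1.** Let $\varphi$ be any similar test of level $\alpha$. Under the null, $T$ is normal with identity variance and its mean ranges over all of $\mathbb R^k$. This family is complete (Lehmann and Romano, 2005, Theorem 4.3.1). Hence $\int\varphi(s,t)f_S(s)\,ds=\alpha$ for almost every $t$, and $\phi_n$ satisfies the same equation. For such $t$ and $c=1+1/n$,

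$$\int(\phi_n-\varphi)\,L_c\,f_S\,ds=\int(\phi_n-\varphi)(L_c-\kappa_c)\,f_S\,ds\ge0,$$

because the last integrand is nonnegative. By (4), the $w_n$-mixture density of $(S,T)$ is $h(t)L_c(s,t,\Sigma)f_S(s)$ for a positive function $h$. Multiplying the inequality by $h(t)$ and integrating over $t$ completes the proof. ∎

## References

Andrews, D. W. K., M. J. Moreira, and J. H. Stock (2006): "Optimal Two-Sided Invariant Similar Tests for Instrumental Variables Regression," *Econometrica*, 74, 715–752.

Andrews, I., and A. Mikusheva (2022): "Optimal Decision Rules for Weak GMM," *Econometrica*, 90, 715–748.

Dufour, J.-M. (1997): "Some Impossibility Theorems in Econometrics with Applications to Structural and Dynamic Models," *Econometrica*, 65, 1365–1388.

Eaton, M. L. (1989): *Group Invariance Applications in Statistics*. Hayward, CA: Institute of Mathematical Statistics.

Lehmann, E. L., and J. P. Romano (2005): *Testing Statistical Hypotheses*, 3rd ed. New York: Springer.

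Matthes, T. K., and D. R. Truax (1967): "Tests of Composite Hypotheses for the Multivariate Exponential Family," *Annals of Mathematical Statistics*, 38, 681–697.

Moreira, H., and M. J. Moreira (2019): "Optimal Two-Sided Tests for Instrumental Variables Regression with Heteroskedastic and Autocorrelated Errors," *Journal of Econometrics*, 213, 398–433.

Moreira, M. J. (2003): "A Conditional Likelihood Ratio Test for Structural Models," *Econometrica*, 71, 1027–1048.

Moreira, M. J., M. Sharifvaghefi, and G. Ridder (2017): "Optimal Invariant Tests in an Instrumental Variables Regression with Heteroskedastic and Autocorrelated Errors," arXiv:1705.00231. First posted by Moreira and Ridder; our numbering refers to the revised three-author version.

Schlemper, G., and M. J. Moreira (2026): "Confidence Sets under Weak Identification: Theory and Practice," arXiv:2604.04279.

Staiger, D., and J. H. Stock (1997): "Instrumental Variables Regression with Weak Instruments," *Econometrica*, 65, 557–586.

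Zellner, A. (1986): "On Assessing Prior Distributions and Bayesian Regression Analysis with g-Prior Distributions," in *Bayesian Inference and Decision Techniques*, ed. by P. K. Goel and A. Zellner. Amsterdam: North-Holland, 233–243.
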